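\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}

\begin{document}
\title{Slowly rotating stars and galaxies: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spherical equilibrium of self-gravitating matter can be set into slow rotation without changing its mass. Strauss and Wu proved this for the Euler--Poisson system, with a general equation of state and differential rotation, and for the Vlasov--Poisson system. We derive both theorems, under the original hypotheses, from one short argument. The linearized equation is solved by a Neumann series, which converges because of a reflection inequality for the Newtonian kernel. No deformation of the domain, spherical harmonics or Fredholm theory are needed.
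\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A body held together by its own gravity can rest in a spherical equilibrium. If it is made to turn slowly about an axis, it should settle into a nearby steady state containing the same amount of matter. For a star the matter is a gas, governed by the Euler--Poisson system (EP). For a galaxy it is a collisionless cloud, governed by the Vlasov--Poisson system (VP).

Two methods have long been used to find such states. The variational method of Auchmuty and Beals \cite{AB} prescribes the mass, but it does not produce a continuous curve of solutions, and for the pressure $p=\rho^\gamma$ it needs $\gamma>\frac43$. The perturbative method of Lichtenstein \cite{Li} and Heilig \cite{He}, carried over to VP by Rein \cite{Re}, deforms the spherical body by means of the implicit function theorem. Strauss and Wu \cite{SW} refined it so as to obtain, in both models, a curve of solutions of constant mass. Their proof is long, largely because of the estimates that the deformation requires.

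For EP it is known that the deformation can be avoided. Jang and Makino \cite{JM1,JM2} take the enthalpy on a fixed ball as the unknown, and Strauss and Wu \cite{SW2} take the density. The simplest earlier proof known to us is that of \cite{JM2}. There the linearized operator is inverted through the Fredholm alternative: a null vector is expanded in Legendre polynomials, an integral representation is derived for each coefficient, and the coefficients are shown to vanish. The paper \cite{SW2} also uses the Fredholm alternative, together with the analysis of the nullspace in \cite{SW}.

In this paper we replace that spectral analysis by a direct estimate, and we treat the two models at once.

\subsection{Informal statement of results}
For EP, let $p=C\rho^\gamma$ with $\frac65<\gamma<2$, $\gamma\ne\frac43$, and fix a profile of angular velocity. Then through each non-rotating star there passes a continuous curve $\ka\mapsto\rho_\ka\in C^1_c(\real^3)$ of axisymmetric steady states of the same mass, where $\ka$ measures the strength of the rotation. For a general pressure the same holds whenever the mass of the non-rotating stars has nonzero derivative with respect to the central density.

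For VP, let the kinetic density be a multiple of a given function of the energy and of $\ka(x_1v_2-x_2v_1)$. Then there is a continuous curve $\ka\mapsto U_\ka\in C^3(\real^3)$ of steady potentials of constant mass, and no case has to be excluded.

The precise statements are Theorems \ref{thm:EP}, \ref{thm:mass} and \ref{thm:VP}. They contain Theorems 2.1, 2.2 and 6.1 of \cite{SW}. No result of \cite{SW} or its successors is used in the proofs.

\subsection{Technique and outline}
We write both models as one integral equation for a continuous function on a fixed ball. We first prescribe its value at the center and adjust the mass afterwards. For EP this formulation is due to Jang and Makino \cite{JM2}. The linearized operator is $I-K$, where $K$ is a Newtonian potential with a radial weight.

The new point is that \emph{the powers of $K$ decay geometrically}. Two points on the same sphere about the origin are mirror images, and the difference of their Newtonian kernels has one sign on each side of the mirror. It keeps that sign if we subtract a small linear function, and the subtraction has no effect on even densities. One integration by parts then shows that $K$ strictly reduces oscillations on spheres. On spherical means $K$ is a Volterra operator.

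The ingredients have precedents. The sign of the reflected kernel underlies the method of moving planes in integral form \cite{CLO}. Comparison with the gradient of the radial solution goes back to \cite{Li,He} and is used mode by mode in \cite{SW,JM2}. Removing a rank-one part of a positive kernel to gain a strict contraction is Doeblin's device from the theory of Markov chains.

Section \ref{sec:EP} formulates the Euler model and Section \ref{sec:basic} collects elementary facts. Section \ref{sec:lin} contains the estimate of $K$ and solves the integral equation. The Euler theorems follow in Section \ref{sec:EPproof} and the Vlasov theorem in Section \ref{sec:VP}. All three theorems start from a given radial solution. For completeness Section \ref{sec:radial} proves the classical fact that such solutions exist; the other sections do not depend on it.

\section{The Euler model}\label{sec:EP}

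Write $r=\sqrt{x_1^2+x_2^2}$, and let $B_R$ be the open ball of radius $R$ about the origin. Consider a gas with density $\rho$, pressure $p(\rho)$ and velocity $\sqrt\ka\,\omega(r)(-x_2,x_1,0)$. Put
\[
h(\rho)=\int_0^\rho\frac{p'(t)}{t}\,dt,\qquad j(x)=\int_0^{r}\omega^2(t)\,t\,dt .
\]
For an axisymmetric density the steady Euler--Poisson system reduces to
\begin{equation}\label{EP}
\nabla\big(U+\ka j-h(\rho)\big)=0\ \text{ in }\{\rho>0\},\qquad U=\rho*\frac1{|x|}.
\end{equation}
We study \eqref{EP} for both signs of $\ka$.

\subsection{Assumptions}
We assume that $\omega^2\in C^1[0,\infty)$, which is slightly less than in \cite{SW}. The assumptions on the pressure are the same as there. Namely $p\in C^3(0,\infty)$, $p'>0$, the enthalpy $h$ is finite, and
\begin{equation}\label{p}
\lim_{t\to0^+}t^{3-\gamma}p'''(t)=-c_0<0,\qquad \lim_{t\to\infty}t^{1-\gamma^*}p'(t)=c_1>0
\end{equation}
for some $\gamma\in(1,2)$ and $\gamma^*\in(\frac65,2)$. Thus $h$ is an increasing bijection of $[0,\infty)$. We let $G=h^{-1}$, extended by zero to negative arguments, and $\alpha=\min\big(\frac{2-\gamma}{\gamma-1},1\big)$.

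\subsection{Main theorem}
For $a>0$ let $v_a$ be the radial solution of
\begin{equation}\label{LE}
-\Delta v=4\pi G(v)\ \text{ in }\real^3,\qquad v(0)=a .
\end{equation}
If $v_a$ vanishes at some radius $R$, then $G(v_a)$ is a non-rotating star, that is, a continuous radial solution of \eqref{EP} with $\ka=0$ that is positive in $B_R$ and zero outside. Every such star is of this form, with $v=U-U|_{\pa B_R}$. Its mass is $M(a)=\int G(v_a)\,dx$. We fix one of them and write
\begin{equation}\label{base}
u_0=v_{a_0},\qquad u_0|_{\pa B_R}=0,\qquad \rho_0=G(u_0),\qquad M_0=M(a_0).
\end{equation}
We shall see that $M$ is $C^1$ near $a_0$.

\begin{theorem}\label{thm:EP}
Assume $M'(a_0)\neq0$. Then there are $\bar\ka>0$ and solutions $\rho_\ka\ge0$ of \eqref{EP} for $|\ka|<\bar\ka$, equal to $\rho_0$ at $\ka=0$, such that
\begin{itemize}
\item $\rho_\ka$ is axisymmetric, even in $x_3$, and belongs to $C^{1,\alpha}(\real^3)$;
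\item $\rho_\ka$ is supported in $B_{2R}$, and for each $\epsilon>0$ we have $B_{R-\epsilon}\subset\{\rho_\ka>0\}\subset B_{R+\epsilon}$ once $|\ka|$ is small enough;
\item $\ka\mapsto\rho_\ka$ is continuous into $C^1_c(\real^3)$;
\item $\int\rho_\ka\,dx=M_0$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{SW} the mass is regarded as a function of the central density $G(a)$. The hypothesis is the same, since $G'(a_0)>0$.
\end{remark}

\begin{theorem}\label{thm:mass}
We have $M'(a_0)\ne0$ in each of the following cases.
\begin{enumerate}[(a)]
\item $p(t)=Ct^\gamma$ with $\frac65<\gamma<2$ and $\gamma\neq\frac43$.
\item $p'(t)\le h(t)\le2p'(t)$ for all $t>0$.
\end{enumerate}
\end{theorem}

\subsection{Construction}
Let $B=\overline{B_{2R}}$. Let $X$ be the space of continuous functions on $B$ that are axisymmetric and even in $x_3$, with the supremum norm $\|\cdot\|$. Every $w\in X$ is even: $w(-x)=w(x)$. Define
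\[
Nf(x)=\int_B\Big(\frac1{|x-y|}-\frac1{|y|}\Big)f(y)\,dy .
\]
We shall solve
\begin{equation}\label{main}
u=a+A\,N\big[g(\ka,\cdot,u)\big],\qquad u\in X,
\end{equation}
for parameters $(a,A,\ka)$ near $(a_0,1,0)$. The density will be $A\,g(\ka,x,u(x))$. For the Euler model we take $A=1$ and
\begin{equation}\label{gEP}
g(\ka,x,u)=G\big(u+\ka j(x)\big).
\end{equation}
The amplitude $A$ is reserved for the Vlasov model. Apart from Lemma \ref{lem:G}, the next two sections use only \eqref{base} and the following properties.
\begin{enumerate}
\item[(G)] $G\in C^1(\real)$, $G'\ge0$, $G(u)=0$ for $u\le0$, and $G(u)>0$ for $u>0$.
\item[(g)] $g$ and $\pa_ug$ are continuous on $\real\times B\times\real$, axisymmetric in $x$ and even in $x_3$, and $g(0,x,u)=G(u)$.
\end{enumerate}

\section{Basic properties}\label{sec:basic}

\subsection{Properties of the enthalpy}
\begin{lemma}\label{lem:G}
In the Euler model $G$ satisfies \textup{(G)} and belongs to $C^{1,\alpha}_{loc}(\real)$.
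\end{lemma}
\begin{proof}
On $(0,\infty)$ the function $G$ is $C^3$ with $G'>0$, so only $u\to0^+$ matters. Integrating \eqref{p} shows that $p''(t)$ is asymptotic to a positive multiple of $t^{\gamma-2}$ as $t\to0^+$. Hence $p'(0^+)$ exists, and it is zero because $h$ is finite. It follows that $h$ and $h'$ are asymptotic to positive multiples of $t^{\gamma-1}$ and $t^{\gamma-2}$, and that $h''=O(t^{\gamma-3})$. With $\beta=\frac{2-\gamma}{\gamma-1}>0$ we obtain
\[
G'(u)=\frac1{h'(G(u))}=O(u^{\beta}),\qquad G''(u)=-\frac{h''(G(u))}{h'(G(u))^3}=O(u^{\beta-1}).
\]
Thus $G'$ is H\"older continuous near $0$ with exponent $\min(\beta,1)=\alpha$.
\end{proof}

\subsection{Properties of the potential}
We use three textbook facts about the Newtonian potential (see \cite[Chapter 4]{GT}). Here $f$ is bounded and vanishes outside $B$, and $0<\nu<1$.
\begin{enumerate}
\item[(N1)] $\|Nf\|_{C^{1,\nu}(\real^3)}\le C\|f\|_{L^\infty}$.
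\item[(N2)] If $f\in C^{k,\nu}(\real^3)$ with $k=0$ or $1$, then $-\Delta Nf=4\pi f$ and $\|Nf\|_{C^{k+2,\nu}(\real^3)}\le C\|f\|_{C^{k,\nu}(\real^3)}$.
\item[(N3)] If $f$ is radial and $s=|x|$, then $Nf(s)=-4\pi\int_0^s t\,(1-t/s)f(t)\,dt$.
\end{enumerate}
By (N3), if $f$ is radial and continuous on $B$, then $a+Nf$ is the radial solution of $-\Delta v=4\pi f$ in $B$ with $v(0)=a$.

\subsection{Properties of the radial density}
Problem \eqref{LE} is equivalent to the Volterra equation
\begin{equation}\label{volt}
v(s)=a-4\pi\int_0^st\,(1-t/s)\,G(v(t))\,dt .
\end{equation}
Solutions satisfy $v\le a$, and $G$ is Lipschitz on $(-\infty,a]$. So $v_a$ exists for all $s$, is unique, and depends continuously on $a$, locally uniformly in $s$. It is strictly decreasing in $s$. In particular $u_0<0$ outside $\overline{B_R}$, $\rho_0\in C^1_c(\real^3)$, and $u_0=a_0+N\rho_0$ on $\real^3$.

Set $q=G'(u_0)\ge0$ and $\psi(x)=|x|^{-3}\int_{B_{|x|}}\rho_0\,dy$. Both functions are radial and continuous, and $\psi>0$, with $\psi(0)=\frac{4\pi}3\rho_0(0)$. Differentiating \eqref{volt} gives
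\begin{equation}\label{grad}
\nabla u_0(x)=-\psi(x)\,x,\qquad \nabla\rho_0(x)=-q(x)\psi(x)\,x .
\end{equation}

\section{Analysis of the linearized operator}\label{sec:lin}

The linearization of \eqref{main} at $u_0$ is $I-K$, where
\[
K:X\to X,\qquad Kw=N(qw).
\]

\begin{theorem}\label{thm:K}
There are $C>0$ and $\theta\in(0,1)$ such that $\|K^n\|\le C\theta^n$ for all $n$. Hence $I-K$ has the bounded inverse $\sum_{n\ge0}K^n$.
\end{theorem}

\subsection{Non-radial part}
We measure oscillation on spheres by
\[
[w]=\sup\Big\{\frac{|w(x)-w(x')|}{\psi(x)\,|x-x'|}\ :\ x,x'\in B,\ |x|=|x'|,\ x\ne x'\Big\}.
\]
Put $c=(4R)^{-3}$ and $\theta=1-cM_0/\max_B\psi$. Then $0<\theta<1$, since $\psi=M_0/R^3$ on $\pa B_R$.

\begin{lemma}\label{lem:refl}
$[Kw]\le\theta\,[w]$ for all $w\in X$.
\end{lemma}
\begin{proof}
Fix $x\neq x'$ in $B$ with $|x|=|x'|$, and let $e=(x-x')/|x-x'|$. The reflection $y\mapsto y'=y-2(e\cdot y)e$ exchanges $x$ and $x'$. Define
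\[
k(y)=\frac1{|x-y|}-\frac1{|x'-y|}-c\,(x-x')\cdot y,\qquad y\in B .
\]
Then $k(y')=-k(y)$. The distances $d=|x-y|$ and $d'=|x'-y|$ are at most $4R$ and satisfy $d'^2-d^2=2(x-x')\cdot y$. Therefore
\[
k(y)=\Big(\frac{2}{d\,d'(d+d')}-c\Big)(x-x')\cdot y,\qquad\text{so that}\qquad k(y)\,(e\cdot y)\ge0 .
\]
Since $qw$ is even, the linear term in $k$ integrates to zero against it. Thus
\[
Kw(x)-Kw(x')=\int_Bkqw\,dy=\frac12\int_Bk(y)q(y)\big(w(y)-w(y')\big)\,dy .
\]
Now $|w(y)-w(y')|\le2[w]\,\psi(y)\,|e\cdot y|$. The sign of $k$ and \eqref{grad} give
\[
|Kw(x)-Kw(x')|\le[w]\int_Bk\,q\psi\,(e\cdot y)\,dy=-[w]\int_Bk\,\pa_e\rho_0\,dy .
\]
The last integral is explicit. Indeed $\pa_e\rho_0*|x|^{-1}=\pa_eu_0$ and $\int y\,\pa_e\rho_0\,dy=-M_0e$, so
\begin{align*}
-\int_Bk\,\pa_e\rho_0\,dy&=\pa_eu_0(x')-\pa_eu_0(x)-cM_0|x-x'|\\
&=\big(\psi(x)-cM_0\big)|x-x'|\le\theta\,\psi(x)\,|x-x'|. \qedhere
\end{align*}
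\end{proof}

\subsection{Radial part}
\begin{proof}[Proof of Theorem \ref{thm:K}]
Let $\bar w(x)$ be the mean of $w\in X$ over the sphere of radius $|x|$. Since $q$ is radial, $K$ commutes with this averaging. By (N1) we have $[Kw]\le C\|w\|$. Hence for $n\ge1$ Lemma \ref{lem:refl} gives
\[
\|K^nw-K^n\bar w\|=\|K^nw-\overline{K^nw}\|\le C[K^nw]\le C\theta^{n}\|w\| .
\]
By (N3), $|Kf(s)|\le C_1\int_0^s|f(t)|\,dt$ for radial $f$. Iterating, we find
\[
\|K^n\bar w\|\le\frac{(2RC_1)^n}{n!}\,\|w\|\le C\theta^n\|w\| .
\]
The theorem follows by adding the two estimates.
\end{proof}

\subsection{Solution of the integral equation}
\begin{prop}\label{prop:sol}
Assume \textup{(G)} and \textup{(g)}. For $(a,A,\ka)$ near $(a_0,1,0)$, equation \eqref{main} has exactly one solution $u\in X$ near $u_0$. This solution and its mass
\[
m(a,A,\ka)=A\int_Bg(\ka,x,u(x))\,dx
\]
are continuous in $(a,A,\ka)$ and have continuous partial derivatives in $a$ and $A$. Moreover,
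\begin{equation}\label{m}
m(a,1,0)=M(a),\qquad m(a_0,A,0)=A^{-1/2}M_0 .
\end{equation}
\end{prop}
\begin{proof}
Let $\F=u-a-A\,N[g(\ka,\cdot,u)]$. The functions $g$ and $\pa_ug$ are uniformly continuous on compact sets and $N$ is bounded on $X$. So $\F$ and its Fr\'echet derivative in $(u,a,A)$ are continuous on $X\times\real^3$. At $u=u_0$ and $(a,A,\ka)=(a_0,1,0)$ we have $\F=0$, and $\pa_u\F=I-K$ is invertible by Theorem \ref{thm:K}. The implicit function theorem gives a locally unique continuous solution. Its derivatives in $a$ and $A$ are $-(\pa_u\F)^{-1}\pa_a\F$ and $-(\pa_u\F)^{-1}\pa_A\F$, which are continuous. The same regularity follows for $m$.

By (N3), the function $v_a$ solves \eqref{main} for the parameters $(a,1,0)$, and $u_0(\sqrt A\,x)$ solves it for $(a_0,A,0)$. Both are close to $u_0$ on $B$, so they are the solutions just found. Both are decreasing and are negative on $\pa B$, so their densities are supported in $B$. This gives \eqref{m}.
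\end{proof}

\begin{remark}
The solution can be computed by simply iterating \eqref{main}. The norm $\|w\|_*=\sum_{n\ge0}\|K^nw\|$ is equivalent to $\|w\|$, and $\|Kw\|_*=\|w\|_*-\|w\|$. So for parameters near $(a_0,1,0)$ the right side of \eqref{main} is a contraction of a small $\|\cdot\|_*$-ball about $u_0$. Iterations of this kind are used in numerical work; see \cite{PMF} for their behavior in spherical symmetry.
\end{remark}

\section{Euler model: proof of the main theorems}\label{sec:EPproof}

\subsection{The curve of constant mass}
\begin{proof}[Proof of Theorem \ref{thm:EP}]
By Lemma \ref{lem:G}, Proposition \ref{prop:sol} applies to \eqref{gEP}. Since $\pa_am(a_0,1,0)=M'(a_0)\ne0$, the scalar equation $m(a,1,\ka)=M_0$ has a continuous solution $a(\ka)$ near $\ka=0$ with $a(0)=a_0$. Let $u_\ka$ be the corresponding solution of \eqref{main}. Put $\rho_\ka=G(u_\ka+\ka j)$ on $B$ and $\rho_\ka=0$ elsewhere. This density has mass $M_0$ and the required symmetries.

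As $\ka\to0$ we have $u_\ka+\ka j\to u_0$ uniformly on $B$. Since $u_0$ is strictly decreasing and vanishes on $\pa B_R$, the statement on the support follows. In particular $\rho_\ka$ vanishes near $\pa B$ if $\bar\ka$ is small. On $\{\rho_\ka>0\}$,
\[
h(\rho_\ka)=u_\ka+\ka j=\rho_\ka*\frac1{|x|}+\ka j+\text{constant},
\]
which is \eqref{EP}.

By (N1), $u_\ka=a(\ka)+N\rho_\ka$ depends continuously on $\ka$ in $C^1(B)$. Hence so does $\rho_\ka$. By (N2), $u_\ka\in C^2$, and $\nabla j=\omega^2(r)(x_1,x_2,0)$ is Lipschitz on $B$. Thus $\nabla\rho_\ka=G'(u_\ka+\ka j)\nabla(u_\ka+\ka j)$ is H\"older continuous with exponent $\alpha$.
\end{proof}

\subsection{Verification of the mass condition}
Case (a) is the usual scaling argument. In case (b) the test functions come from \cite[Section 4.5]{SW}, which builds on Ni and Nussbaum \cite{NN}. We join them into a single function and stop at the first critical point of $\pa_av_a$, so that no count of zeros is needed.

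\begin{proof}[Proof of Theorem \ref{thm:mass}]
(a) Here $G(u)$ is a multiple of $u_+^n$ with $n=1/(\gamma-1)$. So $v_{\lambda a_0}(x)=\lambda u_0(\lambda^{(n-1)/2}x)$ and $M(\lambda a_0)=\lambda^{(3-n)/2}M_0$. The exponent vanishes only for $\gamma=\frac43$.

(b) The radial function $w=\pa_av_a|_{a=a_0}$ satisfies $w=1+N(qw)$. Hence, with $s=|x|$,
\[
w(0)=1,\qquad -s^2w'(s)=\int_{B_s}qw\,dx,\qquad M'(a_0)=\int_{B_R}qw\,dx .
\]
Since $q>0$ in $B_R$, we have $w'(s)<0$ for small $s>0$. Suppose that $M'(a_0)=0$. Then $w'$ has a first zero $s_1\in(0,R]$. On $[0,s_1]$ the function $w$ is strictly decreasing, and $\int_{B_{s_1}}qw\,dx=0$. So $w$ changes sign at exactly one point $s_0\in(0,s_1)$.

Put $W=sw$, $Y=su_0$ and $\D=\frac{d^2}{ds^2}+4\pi q$. On $[0,R)$ let $n=qu_0/\rho_0=h(\rho_0)/p'(\rho_0)$, so that $1\le n\le2$. Then $\D W=0$, and from $Y''=-4\pi s\rho_0$ we compute
\[
\D Y=4\pi s\rho_0(n-1),\qquad \D(Y')=4\pi\rho_0(n-1),\qquad \D(sY')=4\pi s\rho_0(n-3).
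\]
Consider the continuous function $V=Y/s_1+\min(s/s_0,1)\,Y'$. It satisfies
\[
\D V\le4\pi s\rho_0\Big(\frac1{s_1}-\frac1{s_0}\Big)<0\ \text{ on }(0,s_0),\qquad \D V\ge0\ \text{ on }(s_0,s_1).
\]
The Wronskian $WV'-W'V$ vanishes at $0$, and it is continuous at $s_0$ because $W(s_0)=0$. Its derivative $W\,\D V$ is negative on $(0,s_0)$ and nonpositive on $(s_0,s_1)$. So it is negative at $s_1$. But $W'(s_1)=W(s_1)/s_1$, so its value there is
\[
W(s_1)\Big(V'(s_1)-\frac{V(s_1)}{s_1}\Big)=W(s_1)\Big(Y''(s_1)-\frac{Y(s_1)}{s_1^2}\Big)\ge0,
\]
since both factors are nonpositive. This is a contradiction.
\end{proof}

\section{The Vlasov model}\label{sec:VP}

\subsection{Main theorem}
The steady Vlasov--Poisson system is
\begin{equation}\label{VP}
v\cdot\nabla_xf+\nabla U\cdot\nabla_vf=0,\qquad -\Delta U=4\pi\rho,\qquad\rho=\int_{\real^3}f\,dv .
\end{equation}
As in \cite{SW}, we seek solutions of the form
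\begin{equation}\label{ansatz}
f(x,v)=\frac{M_0}{D(\ka,U)}\,\phi\big(\tfrac12|v|^2-U(x),\ \ka(x_1v_2-x_2v_1)\big),
\end{equation}
where $D(\ka,U)$ is the integral over $\real^6$ of the last factor. If $U$ is axisymmetric, such an $f$ is constant along particle trajectories, and in this sense it solves the first equation.

The assumptions on $\phi(E,L)$ are those of \cite{SW}. It is positive for $E<0$ and zero for $E>0$. For $E<0$ it is $C^1$, the derivative $\phi_{LL}$ is continuous, and $\phi_L(E,0)=0$. For some $\mu\in(0,\frac12)$, uniformly for bounded $L$,
\begin{align}
(-E)^\mu\phi\to0,\quad(-E)^{1/2}\phi_{LL}\to0&\qquad\text{as }E\to0^-,\label{phi0}\\
(-E)^{1/2}\phi\to\infty,\quad(-E)^{-7/2}\phi\to0&\qquad\text{as }E\to-\infty.\label{phiinf}
\end{align}
In this section we set
\begin{equation}\label{gVP}
g(\ka,x,u)=\int_{\real^3}\phi\big(\tfrac12|v|^2-u,\ \ka(x_1v_2-x_2v_1)\big)\,dv,\qquad G(u)=g(0,x,u).
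\end{equation}
A radial galaxy of radius $R$ is given by \eqref{LE} and \eqref{base} for this $G$. Its potential is $u_0$ and its mass is $M_0=D(0,u_0)$. We fix any such galaxy.

\begin{theorem}\label{thm:VP}
There are $\bar\ka>0$ and solutions $(f_\ka,U_\ka)$ of \eqref{VP} of the form \eqref{ansatz} for $|\ka|<\bar\ka$, with $U_0=u_0$, such that
\begin{itemize}
\item $f_\ka$ is axisymmetric and even in $x_3$;
\item $\iint f_\ka\,dv\,dx=\int\rho_\ka\,dx=M_0$;
\item the support of $\rho_\ka$ is compact and close to $\overline{B_R}$, in the sense of Theorem \ref{thm:EP};
\item $\ka\mapsto U_\ka$ is continuous into $C^3(\real^3)$.
\end{itemize}
\end{theorem}

\subsection{Properties of the density function}
\begin{lemma}\label{lem:g}
The function $g$ in \eqref{gVP} belongs to $C^{1,\nu}_{loc}(\real^5)$ for some $\nu\in(0,1)$. It is positive for $u>0$ and zero for $u\le0$. Conditions \textup{(G)} and \textup{(g)} hold.
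\end{lemma}
\begin{proof}
The sign and the symmetries are clear. Write $v=\sigma\eta$ with $|\eta|=1$, and use $t=u-\sigma^2/2$ as the variable of integration. Then $g=\int_{\mathbb S^2}Z\big(\ka(x_1\eta_2-x_2\eta_1),u\big)\,d\eta$, where
\[
Z(\xi,u)=\int_0^\infty\sigma\,\phi(-t,\sigma\xi)\,dt,\qquad\sigma=\sqrt{2(u-t)_+}\,.
\]
So it suffices to study $Z$ for $|\xi|,|u|\le T$. Only $t<T$ contributes. On the relevant bounded range of $L$, \eqref{phi0} gives $\phi(-t,L)\le Ct^{-\mu}$ and $|\phi_{LL}(-t,L)|\le Ct^{-1/2}$.

Let $\ell(\tau)=(2\tau)^{-1/2}$ for $\tau>0$ and $\ell(\tau)=0$ otherwise, so that $\pa_u\sigma=\ell(u-t)$. The integrand of $Z$ is absolutely continuous in $\xi$ and in $u$. By Fubini's theorem and $\phi_L(-t,0)=0$, the weak derivatives of $Z$ are
\begin{align*}
Z_\xi&=\int_0^T\sigma^2\phi_L(-t,\sigma\xi)\,dt,\\
Z_u&=\int_0^T\phi(-t,0)\,\ell(u-t)\,dt+\xi\int_0^T\Big(\phi_L(-t,\sigma\xi)+\int_0^1\phi_L(-t,\lambda\sigma\xi)\,d\lambda\Big)dt .
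\end{align*}
The integrands that contain $\phi_L$ are bounded by $Ct^{-1/2}$ and are Lipschitz in $(\xi,\sigma)$ with constant $Ct^{-1/2}$. Also $\sigma$ is $\frac12$-H\"older in $u$, uniformly in $t$. So these terms are $\frac12$-H\"older in $(\xi,u)$.

For the remaining term choose $2<b<1/\mu$, so that $\phi(-\,\cdot\,,0)\in L^b(0,T)$. The conjugate exponent $b'$ lies in $(1,2)$, so by scaling
\[
\|\ell(\cdot+\delta)-\ell\|_{L^{b'}(\real)}=C|\delta|^\nu,\qquad C<\infty,\qquad\nu=\tfrac12-\tfrac1b .
\]
By H\"older's inequality this term is $\nu$-H\"older in $u$. Thus $Z\in C^{1,\nu}_{loc}$. Finally $G'(u)=4\pi Z_u(0,u)\ge0$.
\end{proof}

\subsection{Construction}
We now keep $a=a_0$ and restore the mass by varying $A$. The scaling behind the second identity in \eqref{m} also appears in \cite[Section 7.2]{SW}, where it is used to study a nullspace.

\begin{proof}[Proof of Theorem \ref{thm:VP}]
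By Lemma \ref{lem:g}, Proposition \ref{prop:sol} applies, and $\pa_Am(a_0,1,0)=-M_0/2\ne0$. So $m(a_0,A,\ka)=M_0$ has a continuous solution $A(\ka)$ near $\ka=0$ with $A(0)=1$. Let $u_\ka$ be the corresponding solution of \eqref{main}. Put $\rho_\ka=A(\ka)g(\ka,\cdot,u_\ka)$ on $B$ and $\rho_\ka=0$ elsewhere. Extend $u_\ka$ to $\real^3$ by $U_\ka=a_0+N\rho_\ka$.

By (N1), $U_\ka\to u_0$ uniformly on $\real^3$ as $\ka\to0$. So for each $\epsilon>0$ and all small $\ka$ we have $U_\ka>0$ in $B_{R-\epsilon}$ and $U_\ka<0$ outside $B_{R+\epsilon}$. This proves the statement on the support. It also shows that, if $\bar\ka$ is small,
\begin{equation}\label{rhoVP}
\rho_\ka(x)=A(\ka)\,g(\ka,x,U_\ka(x))\qquad\text{for all }x\in\real^3 .
\end{equation}
Integration gives $A(\ka)=M_0/D(\ka,U_\ka)$. Hence the function $f_\ka$ defined by \eqref{ansatz} has spatial density $\rho_\ka$ and mass $M_0$. It inherits its symmetries from $U_\ka$.

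By (N1), Lemma \ref{lem:g} and \eqref{rhoVP}, the densities $\rho_\ka$ are bounded in $C^{1,\nu}(\real^3)$ for small $\ka$. They depend continuously on $\ka$ in the supremum norm, and hence in $C^{1,\nu/2}(\real^3)$ by interpolation. Now (N2) yields $-\Delta U_\ka=4\pi\rho_\ka$ and the continuity of $\ka\mapsto U_\ka$ in $C^3(\real^3)$.
\end{proof}

\section{Radial solutions}\label{sec:radial}

It remains to record that the theorems have a starting point for every radius. This is classical, and the proof below is the standard combination of shooting and constrained maximization.

\begin{prop}
In both models, for every $R>0$ there is $a_0>0$ such that $v_{a_0}$ vanishes on $\pa B_R$.
\end{prop}
\begin{proof}
In both models $G(u)/u\to\infty$ and $G(u)/u^5\to0$ as $u\to\infty$. For EP this holds because $G(u)$ is asymptotic to a multiple of $u^{1/(\gamma^*-1)}$. For VP it follows from \eqref{phi0}, \eqref{phiinf} and $G(u)=4\pi\int_0^u\phi(-t,0)\sqrt{2(u-t)}\,dt$.

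Let $R(a)$ be the zero of $v_a$, or $\infty$ if there is none. Since $v_a$ is strictly decreasing and continuous in $a$, the map $a\mapsto R(a)\in(0,\infty]$ is continuous. By \eqref{volt}, $v_a(s)\ge a-\frac{2\pi}3G(a)s^2$. As $G'(0)=0$, we get $R(a)\to\infty$ when $a\to0$. So it is enough to show that $\inf R(a)=0$.

Let $P(u)=\int_0^uG$. For $t>0$, maximize $\int P(v)$ over radial $v\in H^1_0(B_1)$ with $\int|\nabla v|^2\le t$. Since $P(u)=o(u^6)$, the Sobolev and Rellich theorems make the functional weakly sequentially continuous, so a maximizer $v$ exists. The maximum is positive, and $\int|\nabla v|^2=t$ because otherwise a larger multiple of $v$ would do better. Thus
\[
-\Delta v=4\pi\lambda G(v),\qquad 4\pi\lambda=t\Big/\int vG(v).
\]
By the theorem of Brezis and Kato (see \cite[Appendix B]{St}), an $H^1_0(B_1)$ solution of $-\Delta v=F(v)$ with $|F(v)|\le C(1+|v|^5)$ is bounded. So $v$ is classical and positive, and $v(x/\sqrt\lambda)$ solves \eqref{LE} in $B_{\sqrt\lambda}$. That is, $R(v(0))=\sqrt\lambda$. Fix a radial $\varphi\ge0$ in $H^1_0(B_1)$ with $\int|\nabla\varphi|^2=1$. Since $G$ is nondecreasing and $P(u)/u^2\to\infty$, Fatou's lemma gives
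\[
\frac1{4\pi\lambda}=\frac1t\int vG(v)\ge\frac1t\int P(v)\ge\frac1t\int P(\sqrt t\,\varphi)\to\infty\qquad\text{as }t\to\infty . \qedhere
\]
\end{proof}

\end{document}
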